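\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\rM}{\mathrm{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\hypRes}{hypRes}
\DeclareMathOperator{\MHRL}{MHRL}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Vv}{\boldsymbol{v}}
\newcommand{\Vw}{\boldsymbol{w}}
\newcommand{\widevec}[1]{\overrightarrow{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
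\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\begin{document}

\title[Ideal points of iterate compactifications]
{Ideal points of the iterate compactifications of dynamical moduli spaces
and degenerating limits of maximal entropy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
DeMarco's iterate compactification of the moduli space of rational functions
of degree $d$ is the inverse limit that resolves all the iterate maps on the
GIT compactification. For $d=2$ in characteristic $0$, each of its points is
known to be determined by finitely many iterates and to be the limit of a
formal arc. We prove that both properties fail for every other degree and
characteristic. For each $d\ge3$ we embed a continuum of kneading sequences
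of piecewise affine interval maps in the boundary, and we decide exactly
which of the resulting points are limits of arcs. Over $\bC$, this yields
barycentered limits of maximal entropy measures that have atoms of
transcendental mass and are limits along no meromorphic family. For $d=2$ we
give a closed formula for the semistable reduction locus of every iterate in
every residue characteristic, including $2$, and use it to list all the
points of the iterate compactification in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a complete and algebraically closed non-archimedean field
with non-trivial absolute value. Its valuation ring is $K^\circ$, its residue
field is $k$, and reduction is written $a\mapsto\hat a$. The characteristics
of $K$ and $k$ are arbitrary. Our notation follows Okuyama \cite{OkuQuad}.
Thus $\sP^1$ is the Berkovich projective line,
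$\sH^1=\sP^1\setminus\bP^1(K)$, the point $\xi_{a,r}$ corresponds to the disk
$\{|z-a|\le r\}$, and $\xi_g=\xi_{0,1}$. A direction $\Vv\in T_\xi\sP^1$
corresponds to a component $U(\Vv)$ of $\sP^1\setminus\{\xi\}$, and
$\widevec{\xi\xi'}$ is the direction containing $\xi'$. At a type II point
the directions form a projective line over $k$. General references are
\cite{BR10,BenedettoBook}.

\subsection{Intrinsic reductions and the iterate compactification}

Let $\phi\in K(z)$ have degree $d\ge2$, and let $\xi$ be a type II point. The
\emph{intrinsic reduction} $\tilde\phi_\xi$ is the tangent map of $\phi$ at
$\xi$ if $\phi(\xi)=\xi$, and the constant map with value
$\widevec{\xi\phi(\xi)}$ if not. Together with the \emph{depths}
\begin{gather*}
 \dep_{\Vv}\tilde\phi_\xi:=(\phi^*\delta_\xi)(U(\Vv)),
 \qquad \Vv\in T_\xi\sP^1,
\end{gather*}
it makes up the \emph{reduction data} of $\phi$ at $\xi$. These data are
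\emph{stable} if all depths are at most $d/2$ and those at directions fixed
by $\tilde\phi_\xi$ are less than $(d-1)/2$. Let $\MHRL(\phi)$ be the minimum
locus of the hyperbolic resultant function $\hypRes_\phi$, which is Rumely's
minimal resultant locus. Then stability at $\xi$ is equivalent to
$\MHRL(\phi)=\{\xi\}$; see \cite{Rumely17} and \cite[\S1.2]{OkuQuad}.

Now start from an algebraically closed field $k$. Let $\rM_d$ be the moduli
space over $k$ of rational functions of degree $d$, and $\overline\rM_d$ its
GIT compactification \cite{Silverman98}. Let $\cG_{d,n}$ be the closure of
the image of
\begin{gather*}
 \rM_d\to\overline\rM_d\times\overline\rM_{d^2}\times\cdots\times
 \overline\rM_{d^n},\qquad [f]\mapsto([f],[f^2],\ldots,[f^n]).
\end{gather*}
The \emph{iterate compactification}, introduced by DeMarco \cite{DeMarco07},
has as its points
\begin{gather*}
 \widehat\rM_d(k):=\varprojlim_n\cG_{d,n}(k)
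 \subset\prod_{n\ge1}\overline\rM_{d^n}(k).
\end{gather*}
If $K^\circ$ contains $k$ as a coefficient field, each $\phi\in K(z)$ of
degree $d$ defines a point
\begin{gather*}
 y(\phi)=(y_n(\phi))_{n\ge1}\in\widehat\rM_d(k),
 \qquad y_n(\phi):=\spe([\phi^n]),
\end{gather*}
where $\spe$ is the specialization map of a projective variety.

\begin{definition}
A point $y\in\widehat\rM_d(k)$ is \emph{finitely determined} if, for some
$N$, no other point has the same first $N$ coordinates. Otherwise it is
\emph{ideal}. It is \emph{accessible} if $y=y(\psi)$ for some
$\psi\in k((t))(z)$ of degree $d$.
\end{definition}

Every finite extension of $k((t))$ is again a Laurent series field over $k$.
So the accessible points are exactly the limits of formal arcs
$\gamma\in\rM_d(k((t)))$.

\subsection{Main result: the existence of ideal points}

DeMarco raised the problem of understanding $\widehat\rM_d$ and solved it for
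$d=2$ over $\bC$. In that case one attaches a projective line at each of
countably many boundary points of $\overline\rM_2$, and there are no ideal
points \cite[Theorem~1.4]{DeMarco07}. Okuyama recovered this picture over
every algebraically closed field of characteristic $0$ from the stationarity
of the loci $\MHRL(\phi^n)$ \cite[Theorems 1 and 5]{OkuQuad}. For general
$d$, the indeterminacy locus of each single iterate map is known
\cite{KN23,OkuIndet}, and Kiwi and Nie showed that the barycentered maximal
entropy measure extends continuously to $\widehat\rM_d(\bC)$
\cite{KNmeasures}. Those results do not say whether the inverse limit can be
understood from its finite levels, or from one-parameter degenerations, as it
can for $d=2$. We settle both questions in every degree and characteristic.

\begin{mainth}\label{th:main}
For an algebraically closed field $k$ and an integer $d\ge2$, the following
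are equivalent.
\begin{enumerate}[(i)]
\item Every point of $\widehat\rM_d(k)$ is finitely determined.
\item Every point of $\widehat\rM_d(k)$ is accessible.
\item $d=2$ and $\Char k=0$.
\end{enumerate}
\end{mainth}

The ideal points have two different sources, which we describe next. For
$d=2$ we find all the points of $\widehat\rM_d(k)$. For $d\ge3$ we do not. We
construct an explicit family which shows that no description of the quadratic
kind can exist.

\subsection{Kneading sequences in the boundary for $d\ge3$}

Fix $d\ge3$ and distinct $w_1,\ldots,w_{d-3}\in k\setminus\{0,1\}$. Let
$\Sigma$ be the set of $\kappa\in(0,1/3)$ that are irrational or have even
denominator in lowest terms. We work over the Hahn series field
$k((t^{\bR}))$, which is complete and algebraically closed, and normalize
$|t|=e^{-1}$. For $\kappa\in\Sigma$, put
\begin{gather}
 \phi_\kappa(z):=\frac{t^{-\kappa}z}{(z-t)^2(z-1)}
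 \prod_{i=1}^{d-3}\frac{z-w_i-t}{z-w_i}.\label{eq:family}
\end{gather}
This function has degree $d$.

\begin{mainth}[A continuum of ideal points]\label{th:family}
The following hold in every characteristic.
\begin{enumerate}[(i)]
\item For $\kappa\in\Sigma$ and $n\ge5$, we have
$\MHRL(\phi_\kappa^n)=\{\xi_g\}$. As $n\to\infty$, the depths of
$\phi_\kappa^n$ at $\xi_g$, divided by $d^n$, tend to the masses of the
probability measure
\begin{gather}
 \omega_\kappa:=\frac1d\Bigl((2-u)\delta_0+(1-u)\delta_1+2u\,\delta_\infty
 +\sum_{i=1}^{d-3}\delta_{w_i}\Bigr),\qquad u=u(\kappa),\label{eq:omega}
\end{gather}
on $\bP^1(k)$. The function $u:\Sigma\to(2/3,1)$ is injective, and all the
atoms of $\omega_\kappa$ have mass less than $1/2$.
\item The points $y(\phi_\kappa)$, $\kappa\in\Sigma$, are pairwise distinct.
There is $\kappa_0>0$ such that $y(\phi_\kappa)$ is ideal for every
$\kappa\in\Sigma$ with $\kappa<\kappa_0$.
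\item For $\kappa\in\Sigma$, the point $y(\phi_\kappa)$ is accessible if and
only if $\kappa$ is rational.
\end{enumerate}
\end{mainth}

In particular, $\widehat\rM_d(k)$ is uncountable even when $k$ is countable.
Very simple algebraic families already have ideal limits: by (ii), this is so
for the cubic family $z/\bigl(t(z-t^b)^2(z-1)\bigr)$ for every large even
integer $b$. By (i), none of this is caused by a failure of stationarity.

The reason is that $\phi_\kappa$ acts on a segment of $\sP^1$ as a piecewise
affine unimodal map, and the depths of its iterates record the itinerary of
$\xi_g$. Piecewise affine dynamics on invariant segments is familiar from the
examples of Favre and Rivera-Letelier \cite{FRL10} and from Luo's work
\cite{Luo22}. In \eqref{eq:family} we place the point of stable reduction at
a break point of such a map, and let its itinerary vary with $\kappa$.

\subsection{Degenerating limits of maximal entropy measures}

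Take $k=\bC$, and let $\mu_f$ be the maximal entropy measure of a complex
rational function $f$. A \emph{meromorphic family} is a holomorphic family
$(g_t)$ of rational functions of a fixed degree $\ge2$ over a punctured disk,
with coefficients meromorphic at $t=0$.

\begin{mainth}[Atoms of transcendental mass]\label{th:measure}
Let $d\ge3$ and $\kappa\in\Sigma$. For small real $t>0$, let $f_t\in\bC(z)$
be given by the right-hand side of \eqref{eq:family}.
\begin{enumerate}[(i)]
\item We have $\mu_{f_t}\to\omega_\kappa$ weakly as $t\to0^+$.
\item The number $u(\kappa)$ is transcendental for all but countably many
$\kappa$. If $d$ is even, it is irrational for every irrational $\kappa$.
\item If $u(\kappa)$ is irrational, then there are no meromorphic family
$(g_t)$, parameters $t_j\to0$ and $B_j\in\PGL(2,\bC)$ such that
$(B_j)_*\mu_{g_{t_j}}\to\omega_\kappa$.
\end{enumerate}
\end{mainth}

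Since its atoms have mass less than $1/2$, the measure $\omega_\kappa$ has a
conformal barycenter. So DeMarco's other compactification of $\rM_d(\bC)$, by
barycentered measures \cite{DeMarco07}, also has a continuum of points that
no meromorphic family reaches. For polynomials the situation is opposite:
along any sequence diverging in their moduli space, limit measures have
finite support and masses in $\bZ[1/d]$ \cite[Theorem~1.1]{DeMarcoPoly}.

\subsection{Quadratic rational functions in every characteristic}

Let $\phi\in K(z)$ be quadratic, with $K$ arbitrary again. Then $\MHRL(\phi)$
is a single type II point $\xi_\phi$. If $\tilde\phi_{\xi_\phi}$ is constant
or has degree $2$, then $\MHRL(\phi^n)=\{\xi_\phi\}$ for all $n$
\cite[Theorem~1]{OkuQuad}. One formula covers the remaining case.

\begin{mainth}[The loci of all iterates]\label{th:formula}
Suppose that $\tilde\phi_{\xi_\phi}$ has degree $1$. After a conjugation,
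\begin{gather}
 \phi(z)=M\Bigl(z+\frac\varepsilon z\Bigr),\qquad
 M\in\PGL(2,K^\circ),\quad\hat M(0)\ne0,\quad0<|\varepsilon|<1.
 \label{eq:normal}
\end{gather}
For every $\phi$ of this form and every $n\ge1$, we have
$\MHRL(\phi^n)=\{\xi_{0,r_n}\}$, where
\begin{gather*}
 r_n:=\max\Bigl\{|\varepsilon|^{1/2},\
 \min\bigl\{1,|M(0)|,\ldots,|M^n(0)|\bigr\}\Bigr\}.
\end{gather*}
The sequence $(r_n)$ is eventually constant. If $\Char k>0$ and $\hat M$ has
finite order, its eventual value is $|\varepsilon|^{1/2}$.
\end{mainth}

For $\Char k\ne2$, eventual stationarity is due to Okuyama
\cite[Theorem~1]{OkuQuad}, who also reports examples in positive
characteristic where the locus moves in several steps. Theorem
\ref{th:formula} locates all the steps and includes $\Char k=2$.

We say that $x\in\overline\rM_2(k)$ has \emph{order} $\ell$ if the reduction
in its stable reduction data is a projective transformation of finite order
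$\ell$. Stability forces $\ell\ge2$.

\begin{mainth}[The quadratic iterate compactification]\label{th:fibers}
Consider the fiber of $\widehat\rM_2(k)\to\overline\rM_2(k)$ over a point
$x$. It is a single point unless $x$ has finite order. If $x$ has order
$\ell$, put
\begin{gather*}
 Q:=\begin{cases}
 \{\ell\}&\text{if }\Char k=0,\\
 \{\ell,\ell p,\ell p^2,\ldots\}&\text{if }\Char k=p>0.
 \end{cases}
\end{gather*}
Then the fiber consists of distinct points $y^{q,\lambda}$, for
$(q,\lambda)\in Q\times k$, and one further point $y^\infty$.
\begin{enumerate}[(i)]
\item The point $y^{q,\lambda}$ is determined by its first $q$ coordinates.
The reduction in its $q$th coordinate is
$\zeta\mapsto\zeta+\sqrt\lambda+1/\zeta$.
\item If $\Char k=0$, then $y^\infty$ is determined by its first $\ell$
coordinates. If $\Char k>0$, then $y^\infty$ is ideal and is not accessible.
\end{enumerate}
\end{mainth}

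In characteristic $0$ this is the theorem of DeMarco and Okuyama recalled
above, and the new case is $\Char k>0$. The limits $\zeta+\tau+1/\zeta$ were
studied by Epstein \cite{Epstein00}, and over Puiseux series by Kiwi
\cite{Kiwi14}.

\medskip

Section \ref{sec:background} collects the known results that we use. Theorem
\ref{th:family} is proved in Section \ref{sec:family} and Theorem
\ref{th:measure} in Section \ref{sec:measure}. Section \ref{sec:formula},
which is independent of those two sections, proves Theorem \ref{th:formula}.
Theorems \ref{th:fibers} and \ref{th:main} are deduced in Section
\ref{sec:fibers}.

\section{Background}\label{sec:background}

Let $\phi\in K(z)$ have degree $d\ge2$.

\begin{fact}[The argument principle
{\cite[Proposition~3.10]{Faber13}}]\label{th:argument}
To each direction $\Vv$ at $\xi\in\sH^1$ are attached integers
$m_{\Vv}(\phi)\ge1$ and $s_{\Vv}(\phi)\ge0$, the directional and surplus
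degrees, such that
\begin{gather}
 (\phi^*\nu)(U(\Vv))
 =s_{\Vv}(\phi)\,\nu(\sP^1)+m_{\Vv}(\phi)\,\nu(U(\phi_*\Vv))\label{eq:arg}
\end{gather}
for every positive Radon measure $\nu$. The surplus degrees at $\xi$ add up
to $d-\deg_\xi(\phi)$. If $\xi$ has type II, then $m_{\Vv}(\phi)$ is the
local degree at $\Vv$ of the tangent map $\phi_*$.
\end{fact}

\begin{fact}[The slope formula {\cite[(1.1)]{OkuQuad}}]\label{th:slope}
The function $\hypRes_\phi$ is convex, and its slope in a direction $\Vv$ at
$\xi$ is at least $\frac12-\frac1{d-1}\dep_{\Vv}\tilde\phi_\xi$. The two
inward slopes of a convex function at the ends of a segment have non-positive
sum. Hence, for distinct type II points $\xi$ and $\xi'$,
\begin{gather}
 \dep_{\widevec{\xi\xi'}}\tilde\phi_\xi
 +\dep_{\widevec{\xi'\xi}}\tilde\phi_{\xi'}\ge d-1.\label{eq:twopoint}
\end{gather}
\end{fact}

\begin{fact}[GIT]\label{th:git}
Let $k\subset K^\circ$ be a coefficient field. The locus $\MHRL(\phi)$
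contains a type II point. The reduction data at any such point form a
semistable point of $\bP^{2d+1}(k)$, and its class in $\overline\rM_d(k)$ is
$\spe([\phi])$. Stable data and semistable data have the same class exactly
when they are projectively equivalent. See \cite{Silverman98,Rumely17} and
\cite[Remark~2.3 and Fact~5.1]{OkuQuad}.

Every point of $\cG_{d,n}(k)$ is the truncation of an accessible point.
Indeed, it lies on a curve meeting $\rM_d$, and a formal branch of this curve
gives the required arc; see \cite[\S5.3]{OkuQuad}. Consequently,
\emph{a finitely determined point is accessible}.
\end{fact}

\begin{fact}[The canonical measure \cite{BR10,FRL10}]\label{th:canonical}
For each $\xi\in\sH^1$, the measures $d^{-n}(\phi^n)^*\delta_\xi$ converge
weakly to a probability measure $\mu_\phi$ that is independent of $\xi$ and
satisfies $\phi^*\mu_\phi=d\mu_\phi$. If $\phi$ has potential good reduction,
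then $\mu_\phi$ is the Dirac measure at a totally invariant type II point.
Otherwise $\mu_\phi$ has no atoms. In both cases,
\begin{gather}
 \lim_{n\to\infty}d^{-n}\dep_{\Vv}\widetilde{(\phi^n)}_\xi
 =\mu_\phi(U(\Vv))\label{eq:limit}
\end{gather}
for every direction $\Vv$ at a type II point $\xi$. If $\mu_\phi$ has no
atoms, the convergence is uniform in $\Vv$, because the limits add up to $1$
and the terms on the left add up to at most $1$.

For every $b>1/2$ there is a type II point $\xi$ such that
\begin{gather}
 \max_{\Vv\in T_\xi\sP^1}\mu_\phi(U(\Vv))<b.\label{eq:center}
\end{gather}
To see this, take a barycenter of $\mu_\phi$, that is, a point at which no
direction has mass greater than $1/2$ (Rivera-Letelier; see \cite{Jacobs17}).
It has type II or III. If it is a type III point $\xi_{a,r}$, then it is not
an atom, and a type II point $\xi_{a,r'}$ with $r'$ close to $r$ satisfies
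\eqref{eq:center}.
\end{fact}

\section{Proof of Theorem \ref{th:family}}\label{sec:family}

Fix $\kappa\in\Sigma$, and write $\phi=\phi_\kappa$.

\subsection{The interval map}

Define a continuous map $T:\bR\to\bR$ by
\begin{gather*}
 T(x):=\kappa+x-2\max\{x,-1\}-\max\{x,0\}=
 \begin{cases}
 \kappa+2+x&\text{if }x\le-1,\\
 \kappa-x&\text{if }-1\le x\le0,\\
 \kappa-2x&\text{if }x\ge0,
 \end{cases}
\end{gather*}
and put $x_j:=T^j(0)$. We claim that
\begin{gather}
 x_j\in(-\kappa-2,\kappa+1)\setminus\{-1,0\}\quad\text{for every }j\ge1.
 \label{eq:avoid}
\end{gather}
This holds for $x_1=\kappa$. The map $T$ sends both $(-\kappa-2,-1)$ and
$(-1,0)$ into $(0,\kappa+1)$. It sends $(0,\kappa+1)$ into
$(-\kappa-2,\kappa)$, and takes the values $0$ and $-1$ there only at
$\kappa/2$ and $(\kappa+1)/2$. All the $x_j$ lie in $\bZ+\bZ\kappa$, while
these two points do not, by the definition of $\Sigma$. So \eqref{eq:avoid}
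follows by induction.

Let $\sigma_j\in\{1,-1,-2\}$ be the slope of $T$ at $x_j$. We call
$(\sigma_j)_{j\ge1}$ the \emph{itinerary} of $\kappa$. We have just seen that
\begin{gather}
 \sigma_j\ne-2\quad\text{implies}\quad\sigma_{j+1}=-2.\label{eq:next}
\end{gather}
Since $\kappa<1/3$, the orbit starts with
$\kappa,-\kappa,2\kappa,-3\kappa,4\kappa$, and the itinerary starts with
$-2,-1,-2,-1,-2$.

\begin{lemma}\label{th:itinerary}
Each $\sigma_j$ is a locally constant function of $\kappa\in\Sigma$. The
itinerary determines $\kappa$. If the itinerary is eventually periodic, then
$\kappa$ is rational.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:avoid}, since $x_j$ is continuous
in $\kappa$.

We have $x_j=A_j\kappa+A_j'$ with integers $A_j,A_j'$ that depend only on the
itinerary, where $A_1=1$ and $A_{j+1}=\sigma_jA_j+1$. Suppose that
$\sigma_j=-2$, and let $j'$ be the next index with $\sigma_{j'}=-2$. By
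\eqref{eq:next}, $A_{j'}$ is one of $1-2A_j$, $2A_j$ and $2-2A_j$. Hence
\begin{gather*}
 |A_{j'}|-2\ge2(|A_j|-2).
\end{gather*}
As $A_5=4$ and $\sigma_5=-2$, it follows that $|A_j|\to\infty$ along the
indices with $\sigma_j=-2$.

If $\kappa$ and $\kappa'$ have the same itinerary, then $A_j(\kappa-\kappa')$
is bounded by \eqref{eq:avoid}, so $\kappa=\kappa'$. Suppose finally that the
itinerary has period $l$ from an index $j$ on, chosen with $\sigma_j=-2$.
Then $(x_{j+il})_{i\ge0}$ is a bounded orbit of an affine map whose slope has
absolute value at least $2$, so it is constant. Therefore
$(A_{j+il}-A_j)\kappa\in\bZ$ for all $i$, and $\kappa\in\bQ$.
\end{proof}

\subsection{The depths of the iterates}

For $x\in\bR$, put $\eta_x:=\xi_{0,e^x}$. Let $D_x$ and $C_x$ be the subsets
of $\sP^1$ on which $|z|<e^x$ and $|z|=e^x$, respectively. If
$x\notin\{-1,0\}$, then on $C_x$ one term strictly dominates in each linear
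factor of \eqref{eq:family}. So $\phi=cz^{T'(x)}(1+h)$ on $C_x$, with $c$
constant and $|h|<1$, and
\begin{gather*}
 \phi(C_x)\subset C_{T(x)},\qquad\phi(\eta_x)=\eta_{T(x)}.
\end{gather*}
The second equality also holds for $x=0$, because $t^\kappa\phi$ has the
non-constant reduction $1/(\zeta(\zeta-1))$. Thus $\phi^n(\xi_g)=\eta_{x_n}$
for all $n$.

Put $\nu_n:=d^{-n}(\phi^n)^*\delta_{\xi_g}$. For $j\ge1$, the set
$\phi^n(C_{x_j})\subset C_{x_{j+n}}$ does not contain $\xi_g$, so
$\nu_n(C_{x_j})=0$. Now let $j\ge0$, and let $\Vv$ be a direction at
$\eta_{x_j}$ containing $Z$ zeros and $P$ poles of $\phi$. By \eqref{eq:arg},
the number of preimages in $U(\Vv)$ of a point depends only on the direction
at $\eta_{x_{j+1}}$ in which the point lies. Hence
\begin{gather}
 d\,\nu_{n+1}(U(\Vv))
 =Z\,\nu_n(D_{x_{j+1}})+P\,\bigl(1-\nu_n(D_{x_{j+1}})\bigr).\label{eq:count}
\end{gather}
The zeros of $\phi$ are $0,\infty,\infty$ and the $w_i+t$. The poles are
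$t,t,1$ and the $w_i$. For $U(\Vv)=D_{x_j}$ with $j\ge1$, the pair $(Z,P)$ is
therefore $(1,0)$, $(1,2)$ or $(d-2,d)$, according as $\sigma_j$ is $1$, $-1$
or $-2$. Define affine contractions of $[0,1]$ by
\begin{gather*}
 L_1(v):=\frac vd,\qquad L_{-1}(v):=\frac{2-v}d,\qquad
 L_{-2}(v):=1-\frac{2v}d,
\end{gather*}
so that $L_\sigma$ has slope $\sigma/d$. Put $e_j:=1$ if $x_j>0$ and $e_j:=0$
if $x_j<0$. Then $\nu_0(D_{x_j})=e_j$, and \eqref{eq:count} gives
\begin{gather}
 \nu_n(D_{x_j})=L_{\sigma_j}\circ\cdots\circ L_{\sigma_{j+n-1}}(e_{j+n}).
 \label{eq:compose}
\end{gather}
So the limits $v_j:=\lim_n\nu_n(D_{x_j})$ exist, and $(v_j)_{j\ge1}$ is the
only sequence in $[0,1]$ with
\begin{gather}
 v_j=L_{\sigma_j}(v_{j+1})\quad\text{for every }j\ge1.\label{eq:v}
\end{gather}
We have $0<v_j<1$ for all $j$. Indeed, $L_{-1}$ and $L_{-2}$ are positive on
$[0,1]$, so \eqref{eq:next} gives $v_j>0$ for all $j$, and then \eqref{eq:v}
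gives $v_j<1$.

Put $u_n:=\nu_n(D_{x_1})$ and $u=u(\kappa):=v_1$. From \eqref{eq:compose} and
\eqref{eq:v} we obtain
\begin{gather}
 u_n-u=d^{-n}\sigma_1\cdots\sigma_n\,(e_{n+1}-v_{n+1})\ne0.\label{eq:error}
\end{gather}

The reduction of $\phi^{n+1}$ at $\xi_g$ is the constant $\infty$ if
$e_{n+1}=1$, and the constant $0$ if $e_{n+1}=0$. Its depths are given by
\eqref{eq:count} with $j=0$:
\begin{gather}
\begin{array}{c|ccccc}
 \text{direction}&0&1&\infty&w_i&\text{others}\\ \hline
 (Z,P)&(1,2)&(0,1)&(2,0)&(1,1)&(0,0)\\
 \text{depth}/d^n&2-u_n&1-u_n&2u_n&1&0
\end{array}\label{eq:table}
\end{gather}

\subsection{Proof of Theorem \ref{th:family}(i) and (ii)}

Let $n\ge4$, and put $L:=L_{-2}\circ L_{-1}$, so that $L(v)=1-(4-2v)/d^2$. By
\eqref{eq:compose} and the first four terms of the itinerary,
$u_n\in L^2([0,1])$. This interval is $[55/81,59/81]$ if $d=3$, and it lies
in $[3/4,1-2/d^2]$ if $d\ge4$. In every case,
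\begin{gather}
 u_n\ge\frac{55}{81}>\frac23\qquad\text{and}\qquad
 \frac{2u_n}d\le c_0:=\frac{118}{243}<\frac12.\label{eq:bounds}
\end{gather}
So $\infty$ is the unique direction of greatest depth in \eqref{eq:table}.
That depth is at most $c_0d^{n+1}$, which is less than $(d^{n+1}-1)/2$
because $d^{n+1}\ge243$. Hence $\phi^{n+1}$ has stable reduction at $\xi_g$.
The convergence to $\omega_\kappa$ and the bound on its atoms are read off
from \eqref{eq:table} and \eqref{eq:bounds}.

Next we recover the itinerary from $u$. If $x_j<0$, then
$D_{x_j}\subset U(\widevec{\xi_g0})$, so $v_j\le(2-u)/d$. If $x_j>0$, then
the complement of $D_{x_j}$ lies in $U(\widevec{\xi_g\infty})$, so
$v_j\ge1-2u/d$. This exceeds $(2-u)/d$, since $u<1\le d-2$. Using also
\eqref{eq:v} and $v_{j+1}<1$, we find that
\begin{gather}
 \sigma_j=\begin{cases}
 1&\text{if }v_j<1/d,\\
 -1&\text{if }1/d<v_j\le(2-u)/d,\\
 -2&\text{if }v_j>(2-u)/d,
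 \end{cases}\label{eq:decode}
\end{gather}
and that $v_j\ne1/d$. Starting from $v_1=u$, the rules \eqref{eq:decode} and
$v_{j+1}=L_{\sigma_j}^{-1}(v_j)$ determine every $\sigma_j$. By Lemma
\ref{th:itinerary}, $u$ determines $\kappa$. This proves (i).

By Fact \ref{th:git}, for $n\ge4$ the coordinate $y_{n+1}(\phi_\kappa)$
determines the greatest depth $2u_nd^n$. So $y(\phi_\kappa)$ determines
$u(\kappa)$, and hence $\kappa$.

It remains to show that the points are ideal. For $n\ge5$, the reduction data
of $\phi_\kappa^n$ at $\xi_g$ depend only on $\sigma_1,\ldots,\sigma_n$, by
\eqref{eq:compose} and \eqref{eq:table}. So $y_n(\phi_\kappa)$ is locally
constant in $\kappa\in\Sigma$. For $n\le4$, embed $\overline\rM_{d^n}$ in a
projective space by invariant forms of one degree. The coordinates of
$[\phi_\kappa^n]$ are then polynomials in $t$ and $t^{-\kappa}$ whose
coefficients lie in $k$ and do not depend on $\kappa$. Only finitely many
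monomials $t^{a-b\kappa}$ occur. There is $\kappa_0>0$ such that, for
$0<\kappa<\kappa_0$, their exponents are distinct and their order does not
depend on $\kappa$. The specialization $y_n(\phi_\kappa)$ is the vector of
coefficients of the monomial with least exponent, so it is constant for
$0<\kappa<\kappa_0$.

Thus, for every $N$, the first $N$ coordinates of $y(\phi_\kappa)$ are
locally constant on $\Sigma\cap(0,\kappa_0)$. This set has no isolated
points, and $\kappa\mapsto y(\phi_\kappa)$ is injective. This proves (ii).
\qed

\subsection{Orbits of directions over a discretely valued field}

Put $\bK:=\widehat{\overline{k((t))}}$. The next proposition isolates the
constraint satisfied by arcs. Discreteness of the valuation is used in a
similar way by DeMarco and Faber \cite{DF16}. The proof below works in every
characteristic.

\begin{proposition}\label{th:discrete}
Let $\psi\in k((t))(z)$ have degree $d\ge2$, and let $\Vv$ be a direction at
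a type II point $\xi\in\sP^1_{\bK}$. Put $\xi_n:=\psi^n(\xi)$ and
$\Vv_n:=(\psi^n)_*\Vv$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item The sequence $(\xi_n,\Vv_n)$ is eventually periodic.
\item The sequence $d^{-n}\dep_{\Vv}\widetilde{(\psi^n)}_\xi$ is eventually
constant.
\end{enumerate}
In both cases $\mu_\psi(U(\Vv))$ is rational.
\end{proposition}

\begin{proof}
Choose a finite extension $F$ of $k((t))$ such that $\xi$ belongs to
$V:=\PGL(2,F)\cdot\xi_g$. We first check that $\psi(V)\subset V$. Let
$\chi\in F(z)$ be non-constant, and write $\chi(\xi_g)=\xi_{a,r}$. All but
finitely many residue classes of the closed unit disk are mapped onto residue
classes of $\{|z-a|\le r\}$, in a finite-to-one way. As $k$ is infinite,
there are $z_1,z_2\in F$ whose images lie in different residue classes of
this disk. We may then take $a=\chi(z_1)$ and $r=|\chi(z_1)-\chi(z_2)|$, so
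$\chi(\xi_g)\in V$, as required.

The hyperbolic distances between distinct points of $V$ are bounded below.
Let $\Gamma$ be the convex hull of $\{\xi\}\cup\psi^{-1}(\xi)$. It is a
finite tree of finite length, so $\Gamma\cap V$ is finite.

By \eqref{eq:arg}, for all $N\ge1$ and $j\ge0$,
\begin{gather}
 \dep_{\Vv}\widetilde{(\psi^{N+j})}_\xi
 =d^js_{\Vv}(\psi^N)
 +m_{\Vv}(\psi^N)\cdot\bigl((\psi^j)^*\delta_\xi\bigr)(U(\Vv_N)).
 \label{eq:split}
\end{gather}

Suppose first that the $\xi_n$ are all distinct. Then there is $N$ with
$\xi_n\notin\Gamma$ for all $n\ge N$. Let $n\ge N$, and let $\Vw$ be a
direction at $\xi_n$ that does not contain $\xi$. Then $U(\Vw)$ misses
$\Gamma$, so $(\psi^*\delta_\xi)(U(\Vw))=0$. By \eqref{eq:arg},
$s_{\Vw}(\psi)=0$ and $\psi_*\Vw$ does not contain $\xi$ either. By
induction, $((\psi^j)^*\delta_\xi)(U(\Vw))=0$ for all $j\ge0$. Since
$\psi^j(\xi_N)\ne\xi$, the whole mass $d^j$ of $(\psi^j)^*\delta_\xi$ lies in
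the direction $\widevec{\xi_N\xi}$. So the last factor in \eqref{eq:split} is
$0$ for all $j$, or $d^j$ for all $j$, and (b) holds.

Suppose next that $(\xi_n)$ is eventually periodic but (a) fails. Then the
$\Vv_n$ are distinct directions based at finitely many points. Only finitely
many directions at these points have positive surplus degree or contain
$\xi$, and $\Vv_n$ avoids them for all $n\ge N$, say. By \eqref{eq:arg}, the
last factor in \eqref{eq:split} is $0$ for all $j$, so (b) holds.

In case (b), rationality follows from \eqref{eq:limit}. In case (a), let
$\Vv_N$ have period $l$. Applying \eqref{eq:arg} to $\psi^l$ and $\mu_\psi$
gives
\begin{gather*}
 \bigl(d^l-m_{\Vv_N}(\psi^l)\bigr)\,\mu_\psi(U(\Vv_N))=s_{\Vv_N}(\psi^l).
\end{gather*}
If the first factor vanishes, then $\xi_N$ is totally invariant under
$\psi^l$, so $\mu_\psi=\delta_{\xi_N}$ and $\mu_\psi(U(\Vv_N))=0$. Thus
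$\mu_\psi(U(\Vv_N))\in\bQ$ in any event. Finally, \eqref{eq:arg} for $\psi^N$
gives $\mu_\psi(U(\Vv))\in\bQ$.
\end{proof}

\subsection{Proof of Theorem \ref{th:family}(iii)}

If $\kappa$ is rational with denominator $b$, then $\phi_\kappa$ is defined
over $k((t^{1/b}))$, so $y(\phi_\kappa)$ is accessible.

Conversely, suppose that $y(\phi_\kappa)=y(\psi)$ with $\psi\in k((t))(z)$.
By Fact \ref{th:git}, for each $n\ge5$ there is a type II point
$\xi^{(n)}\in\sP^1_{\bK}$ at which the reduction data of $\psi^n$ are
projectively equivalent to those of $\phi_\kappa^n$ at $\xi_g$. In
particular, $\psi$ does not have potential good reduction, and $\mu_\psi$ has
no atoms.

We show that $\xi^{(n)}$ is eventually constant. Choose a type II point $\xi$
satisfying \eqref{eq:center} for $\mu_\psi$ with $b=1-c_0$. All the depths of
$\psi^n$ at $\xi^{(n)}$ are at most $c_0d^n$. So if $\xi^{(n)}\ne\xi$, then
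\eqref{eq:twopoint} gives a direction at $\xi$ in which $\psi^n$ has depth at
least $(1-c_0)d^n-1$. For large $n$, this contradicts the uniform convergence
in \eqref{eq:limit}. Hence $\xi^{(n)}=\xi$ for all large $n$.

For large $n$, one of the depths of $\psi^{n+1}$ at $\xi$, divided by
$d^{n+1}$, equals $2u_n/d$, and all the others are at most $(2-u_n)/d$. By
\eqref{eq:bounds}, the gap between these two numbers is bounded below. By the
uniform convergence in \eqref{eq:limit}, the direction of greatest depth is
therefore the same direction $\Vv$ for all large $n$. So, for large $n$,
\begin{gather}
 \frac{\dep_{\Vv}\widetilde{(\psi^{n+1})}_\xi}{d^{n+1}}=\frac{2u_n}d,
 \qquad\mu_\psi(U(\Vv))=\frac{2u}d,
 \qquad e_n=1\iff\psi^n(\xi)\in U(\Vv).\label{eq:match}
\end{gather}

Apply Proposition \ref{th:discrete} to $\Vv$. Since $u_n\to u$ and $u_n\ne u$
by \eqref{eq:error}, alternative (b) fails. So $(\xi_n,\Vv_n)$ is eventually
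periodic, and by \eqref{eq:match} so is $(e_n)$. Moreover, \eqref{eq:match}
and \eqref{eq:arg}, applied to $\delta_\xi$ and to $\mu_\psi$, give
\begin{gather*}
 \frac{2(u_n-u)}d=\frac{m_{\Vv}(\psi^{n+1})}{d^{n+1}}
 \Bigl(\delta_\xi(U(\Vv_{n+1}))-\mu_\psi(U(\Vv_{n+1}))\Bigr)
\end{gather*}
for large $n$. So the sign of $u_n-u$ is eventually periodic. The sign of
$e_{n+1}-v_{n+1}$ is determined by $e_{n+1}$, because $0<v_{n+1}<1$. By
\eqref{eq:error}, the sign of $\sigma_1\cdots\sigma_n$ is eventually
periodic, and hence so is the sign of $\sigma_n$. This sign and $e_n$
together determine $\sigma_n$. Thus the itinerary is eventually periodic, and
$\kappa\in\bQ$ by Lemma \ref{th:itinerary}. This finishes the proof of
Theorem \ref{th:family}. \qed

\section{Proof of Theorem \ref{th:measure}}\label{sec:measure}

We keep the notation of Section \ref{sec:family}, and write
$\mu_t:=\mu_{f_t}$. Absolute values of complex numbers are the usual ones.

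\subsection{Proof of Theorem \ref{th:measure}(i)}

For $j\ge1$ and $R>1$, consider the annulus
\begin{gather*}
 \mathcal A_j(R):=\{z\in\bC:R^{-1}\le t^{x_j}|z|\le R\},
\end{gather*}
which depends on $t$. By \eqref{eq:family} and \eqref{eq:avoid}, the
functions $t^{x_{j+1}}f_t(t^{-x_j}z)$ converge to $\pm z^{\sigma_j}$ locally
uniformly on $\bC^\times$ as $t\to0^+$. So for small $t$, the function $f_t$
maps $\mathcal A_j(R)$ into $\mathcal A_{j+1}(2R^2)$ and is at most
two-to-one there, counting multiplicity. Since $f_t^*\mu_t=d\mu_t$,
\begin{gather*}
 \mu_t(\mathcal A_j(R))\le\frac2d\,\mu_t(\mathcal A_{j+1}(2R^2)).
\end{gather*}
Repeating this $n$ times gives
$\limsup_{t\to0^+}\mu_t(\mathcal A_j(R))\le(2/d)^n$. As $d\ge3$, we conclude
that $\mu_t(\mathcal A_j(R))\to0$ for all $j$ and $R$.

Put $V_j(t):=\mu_t(\{|z|<t^{-x_j}\})$. Let $D$ be a round disk, possibly
depending on $t$, that contains $Z$ zeros and $P$ poles of $f_t$. Suppose
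that $f_t(\partial D)\subset\mathcal A_j(R)$ for fixed $j$ and $R$. By the
classical argument principle, a point of the inner component of the
complement of $\mathcal A_j(R)$ has $Z$ preimages in $D$, and a point of the
outer component has $P$. Hence
\begin{gather}
 d\,\mu_t(D)=ZV_j(t)+P(1-V_j(t))+o(1).\label{eq:complexcount}
\end{gather}
Taking $D=\{|z|<t^{-x_j}\}$, with $j+1$ in place of $j$ in
\eqref{eq:complexcount}, we get $V_j(t)=L_{\sigma_j}(V_{j+1}(t))+o(1)$. Every
subsequential limit of $(V_j(t))_{j\ge1}$ thus satisfies \eqref{eq:v}, and so
$V_1(t)\to u$.

Now let $D$ be a small fixed disk about one of the points $0,1,\infty,w_i$.
On $\partial D$, the functions $t^\kappa f_t$ converge uniformly to
$1/(z(z-1))$. So \eqref{eq:complexcount} applies with $j=1$ and with $(Z,P)$
as in \eqref{eq:table}. It shows that $\mu_t(D)\to\omega_\kappa(D)$. These
limits add up to $1$, and the disks are arbitrarily small, so
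$\mu_t\to\omega_\kappa$. \qed

\subsection{Proof of Theorem \ref{th:measure}(ii) and (iii)}

The first assertion of (ii) holds because $u$ is injective. Suppose that $d$
is even and $u(\kappa)\in\frac1N\bZ$. The three affine maps $L_\sigma^{-1}$
have integer coefficients, so every $v_j$ lies in the finite set
$\frac1N\bZ\cap[0,1]$. By \eqref{eq:decode}, $v_j$ determines $\sigma_j$ and
$v_{j+1}$. So the itinerary is eventually periodic, and $\kappa\in\bQ$ by
Lemma \ref{th:itinerary}. This proves (ii).

For (iii), suppose that $(B_j)_*\mu_{g_{t_j}}\to\omega_\kappa$. Regard the
family $(g_t)$ as a function $\psi\in\bC((t))(z)$, and choose a type II point
satisfying \eqref{eq:center} for $\mu_\psi$ with $b=1-c_0$. This point is a
disk centered at a finite Puiseux series. So we may assume that it is
$\xi_g$, after a substitution $t\mapsto t^N$ and a conjugation by a
meromorphic family of affine maps. The conjugation is absorbed in the $B_j$.

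The measures $\mu_{g_t}$ converge as $t\to0$ to a probability measure $\mu_0$
with
\begin{gather*}
 \mu_0(\{a\})=\mu_\psi(U(\widevec{\xi_ga}))\quad\text{for every }
 a\in\bP^1(\bC).
\end{gather*}
For a family that degenerates at $t=0$, this is the theorem of DeMarco and
Faber \cite[Theorem~B]{DF14}. For a family that does not degenerate, it is
Ma\~n\'e's continuity theorem \cite{Mane88}, and both sides vanish. So every
atom of $\mu_0$ has mass less than $1-c_0$, and this mass is rational by
Proposition \ref{th:discrete}.

If $(B_j)$ were unbounded, a subsequence would converge to a constant $a'$,
locally uniformly outside one point $a$. Then
$\omega_\kappa(\{a'\})\ge1-\mu_0(\{a\})>c_0$, contrary to \eqref{eq:bounds}.
So a subsequence converges to some $B\in\PGL(2,\bC)$, and
$\omega_\kappa=B_*\mu_0$. Hence $2u(\kappa)/d$ is rational. \qed

\section{Proof of Theorem \ref{th:formula}}\label{sec:formula}

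\subsection{The normal form}

Assume that $\xi_\phi=\xi_g$. Exactly one direction $\Vv$ at $\xi_g$ has
positive surplus degree, and by stability it is not fixed. Pick a classical
point outside $U(\Vv)$. By \eqref{eq:arg}, some point of $U(\Vv)$ has the
same image under $\phi$. After a conjugation in $\PGL(2,K^\circ)$, these two
points are $\infty$ and $0$, respectively. Choose $N\in\PGL(2,K^\circ)$ with
$N(\infty)=\phi(\infty)$. Then
\begin{gather*}
 N^{-1}\circ\phi(z)=\alpha z+\beta+\gamma/z,\qquad\alpha\gamma\ne0.
\end{gather*}
This function fixes $\xi_g$ with local degree $1$, and its surplus lies in
the direction of $0$. So $|\alpha|=1$, $|\beta|\le1$ and $|\gamma|<1$. This
gives \eqref{eq:normal} with $\varepsilon=\gamma/\alpha$.

\subsection{Returns of the point $0$ under $M$}

Let $\phi$ be as in \eqref{eq:normal}. Put $a_j:=M^j(0)$, and let
$\|a_j\|:=\min\{1,|a_j|\}$ be its chordal distance from $0$. Then
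$\|a_1\|=1$. We will use the following remark: if a projective transformation
$A$ has a point $a$ with $A^q(a)=a\ne A(a)$, then $A^q=\Id$. Indeed, $A^q$
fixes $a$, $A(a)$ and a fixed point of $A$. Applied to $\hat M$, this shows
that $\|a_q\|<1$ if and only if $\hat M^q=\Id$.

Let $c\in K$ satisfy $0<r:=|c|<1$. Suppose that $\|a_j\|\le r$ for some
$j\ge1$, and let $q\ge2$ be the least such $j$. Let $E_0$ be the closed
Berkovich disk $\{|z|\le r\}$, and put $E_j:=M^j(E_0)$. Since $M$ is a
chordal isometry,
\begin{gather}
 E_0,\ldots,E_{q-1}\text{ are pairwise disjoint, and }E_q=E_0.
 \label{eq:cycle}
\end{gather}
As $\hat M^q=\Id$, we have $M^q(z)=(\alpha z+a_q)/(\gamma z+1)$ for some
$\alpha,\gamma$ with $|\alpha-1|<1$ and $|\gamma|<1$. In the coordinate
$\zeta=\widehat{z/c}$ on the directions at $\xi_{0,r}$, this gives
\begin{gather}
 (M^q)_*(\zeta)=\zeta+\widehat{a_q/c}.\label{eq:translation}
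\end{gather}

Call $q\ge2$ a \emph{record} if $\|a_q\|<\|a_j\|$ for all $1\le j<q$.

\begin{lemma}\label{th:records}
If $\hat M$ has infinite order, there is no record. If $\hat M$ has order
$\ell$, the first record is $\ell$. If $q$ is a record and $a_q\ne0$, then
the next record is $pq$ when $\Char k=p>0$, and there is no further record
when $\Char k=0$. If $\hat M$ has order $\ell$ and $\Char k=p>0$, then
$a_{\ell p^i}\to0$ as $i\to\infty$.
\end{lemma}

\begin{proof}
The first two assertions follow from the remark above. For the third, take
$c=a_q$. By \eqref{eq:cycle}, $\|a_j\|\le\|a_q\|$ only if $q\mid j$. By
\eqref{eq:translation}, $\widehat{a_{iq}/a_q}=i$ in $k$. So
$\|a_{iq}\|<\|a_q\|$ exactly when $i=0$ in $k$.

For the last assertion, represent $M^\ell$ by a matrix $I+X$ with $|X|<1$,
where $|X|$ is the largest absolute value of an entry. The binomial theorem
gives $|(I+X)^p-I|\le\max\{|p|,|X|\}\,|X|$. Iterating this inequality shows
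that $M^{\ell p^i}\to\Id$.
\end{proof}

Lemma \ref{th:records} implies the last two assertions of Theorem
\ref{th:formula}. The formula for $\MHRL(\phi^n)$ is contained in the next
proposition.

\subsection{The reduction data}

\begin{proposition}\label{th:data}
For every $n\ge1$, the reduction data of $\phi^n$ at $\xi:=\xi_{0,r_n}$ are
stable. They are described as follows.
\begin{enumerate}[(a)]
\item If $r_n=1$, the reduction is $\hat M^n$. The depth at $\hat M^{-j}(0)$
is $2^{n-1-j}$ for $0\le j<n$, and all other depths vanish.
\item If $r_n<1$, let $q\le n$ be the least positive integer with
$\|a_q\|\le r_n$. Put
\begin{align*}
 &c:=a_q,&&G(\zeta):=\zeta+1&&\text{if }r_n>|\varepsilon|^{1/2},\\
 &c:=\sqrt\varepsilon,&&G(\zeta):=\zeta+\widehat{a_q/c}+1/\zeta
 &&\text{if }r_n=|\varepsilon|^{1/2}.
\end{align*}
In the coordinate $\zeta=\widehat{z/c}$, the reduction is $G^{n/q}$ if
$q\mid n$, and the constant $\infty$ otherwise. The depths depend only on
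$n$, $q$ and $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
In degree $2^n$, stability means that all depths are at most $2^{n-1}$ and
that no direction of depth $2^{n-1}$ is fixed.

In case (a), we have $\hat M^j(0)\ne0$ for $1\le j\le n$. The only surplus of
$\phi$ at $\xi_g$ is $1$, in the direction $0$. So \eqref{eq:arg} gives the
stated depths. Only the direction $0$ has depth $2^{n-1}$, and $\hat M^n$
does not fix it.

In case (b), put $r:=r_n=|c|$ and $J(z):=z+\varepsilon/z$, so that
$\phi=M\circ J$. Since $|\varepsilon|\le r^2$, the map $J$ moves each
classical point with $|z|>r$ by a chordal distance less than $r$. So for
$1\le j<q$, it maps each residue class of $E_j$ into itself. It therefore
fixes the boundary point of $E_j$, its tangent map there is the identity, and
it has no surplus in the directions contained in $E_j$. The map $J$ also
fixes $\xi$. Its tangent map at $\xi$ is $\zeta$, with surplus $1$ in the
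direction $0$, if $r>|\varepsilon|^{1/2}$. It is $\zeta+1/\zeta$, with no
surplus, if $r=|\varepsilon|^{1/2}$.

By \eqref{eq:cycle} and \eqref{eq:translation}, $\xi$ has exact period $q$
under $\phi$, and $(\phi^q)_*=G$ at $\xi$. This gives the stated reductions.
Let $h_i(\zeta)$ be the depth of $\phi^i$ at $\xi$ in the direction $\zeta$,
and put $h_i:=0$ for $i\le0$.

\emph{Suppose that $r>|\varepsilon|^{1/2}$.} Applying \eqref{eq:arg} along
the cycle of $\xi$, we get
\begin{gather*}
 h_i(\zeta)=2^{i-1}\cdot1_{\{0\}}(\zeta)+h_{i-q}(\zeta+1)
 \qquad(\zeta\in k,\ i\ge1).
\end{gather*}
For $1\le j\le n/q$, we have $\|a_{jq}\|\ge r$ by the definition of $r_n$, so
$j=\widehat{a_{jq}/c}\ne0$ in $k$. Hence $h_n(-j)=2^{n-1-jq}$ for
$0\le j<n/q$, and $h_n$ vanishes elsewhere on $k$. The value $h_n(\infty)$ is
determined by the total mass $2^n$ of $(\phi^n)^*\delta_\xi$. It is less than
$2^{n-1}$, because the direction $0$ carries mass $2^{n-1}$, and further mass
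sits at $\xi$ if $n=q$ and in the direction $-1$ if $n>q$. Thus $0$ has depth
$2^{n-1}$, and all other depths are smaller. The reduction sends $0$ to
$\infty$ or to $n/q\ne0$. So the data are stable.

\emph{Suppose that $r=|\varepsilon|^{1/2}$.} Now \eqref{eq:arg} gives
\begin{gather}
 h_i(\zeta)=\deg_\zeta(G)\,h_{i-q}(G(\zeta))
 \qquad(\zeta\in k^\times,\ i\ge1).\label{eq:rec}
\end{gather}
Both $0$ and $\infty$ are mapped, with directional degree $1$, to the
direction $\sP^1\setminus E_1$. So
\begin{gather}
 h_i(0)=h_i(\infty)=2^{i-1}-\bigl((\phi^{i-1})^*\delta_\xi\bigr)(E_1).
 \label{eq:ends}
\end{gather}
The recursion \eqref{eq:rec}, the equality $h_i(0)=h_i(\infty)$ and the total
mass determine all the $h_i$ in terms of $q$ and $G$.

Each fiber $\{z,\varepsilon/z\}$ of $\phi$ meets $E_0$, so $\phi(E_0)=\sP^1$.
Since $n\ge q$, the set $\phi^{n-1}(E_1)=\phi^{n-q}(E_0)$ therefore contains
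$\xi$. By \eqref{eq:ends}, $h_n(0)=h_n(\infty)<2^{n-1}$. Next, the cycle of
$\xi$ contains a point of $\phi^{-(n-q)}(\xi)$, and no point of this cycle
lies in a direction $\zeta\in k$ at $\xi$. So \eqref{eq:rec} gives
\begin{gather*}
 \sum_{\zeta\in k^\times}h_n(\zeta)=2\sum_{\zeta\in k}h_{n-q}(\zeta)
 \le2(2^{n-q}-1)<2^{n-1}.
\end{gather*}
All depths are less than $2^{n-1}$, so the data are stable.
\end{proof}

This finishes the proof of Theorem \ref{th:formula}. \qed

\section{Proofs of Theorems \ref{th:fibers} and \ref{th:main}}
\label{sec:fibers}

\subsection{Proof of Theorem \ref{th:fibers}}

By Fact \ref{th:git}, each truncation of a point of the fiber over $x$ is a
truncation of $y(\phi)$ for some quadratic $\phi\in\bK(z)$ with
$y_1(\phi)=x$.

Suppose first that $x$ does not have finite order. If its reduction is
constant or has degree $2$, then $y(\phi)$ depends only on $x$, in every
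characteristic, by \cite[Appendix~A]{OkuQuad}. If its reduction is a
projective transformation of infinite order, then $r_n=1$ for all $n$, and
the same conclusion follows from Proposition \ref{th:data}(a). So the fiber
is a single point.

Now let $x$ have order $\ell$, and write $\phi$ in the form
\eqref{eq:normal}. If $\|a_j\|\le|\varepsilon|^{1/2}$ for some $j\ge1$, let
$q$ be the least such $j$. Put $\lambda:=\widehat{a_q^2/\varepsilon}$, and
say that the pair $(M,\varepsilon)$ has \emph{type} $(q,\lambda)$. If there
is no such $j$, say that it has type $\infty$, and put $q:=\infty$. By Lemma
\ref{th:records}, a finite $q$ belongs to $Q$, and the type $\infty$ occurs
only when $\Char k=0$.

\emph{Every such type occurs over $k((t))$.} Choose a lift
$M\in\PGL(2,k[[t]])$ of $\hat M$ with $\tr(M)^2/\det(M)\notin k$. For
example, add to a matrix of $\hat M$ the product of $t$ and a general
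constant matrix. Then $M$ has infinite order, so $a_j\ne0$ for all $j\ge1$.
By Lemma \ref{th:records}, the set of records is $Q$. For $q\in Q$ and
$\lambda\in k^\times$, the choice $\varepsilon=a_q^2/\lambda$ gives the type
$(q,\lambda)$. The choice $\varepsilon=a_q^2/t$ gives the type $(q,0)$,
because $\|a_j\|\ge\|a_q\|/|t|$ for $1\le j<q$. If $\Char k=0$, the choice
$\varepsilon=ta_\ell^2$ gives the type $\infty$.

\emph{The type determines the point.} For $n<\ell$, Proposition
\ref{th:data}(a) applies. For $\ell\le n<q$, Proposition \ref{th:data}(b)
applies with $G(\zeta)=\zeta+1$, and the period there is the largest element
of $Q$ not exceeding $n$. So for $n<q$, the coordinate $y_n(\phi)$ depends
only on $x$ and $n$. Call it $y_n^\infty$. This defines
$y^\infty=(y_n^\infty)_{n\ge1}$, since for every $n$ some type with $q>n$
occurs. Every truncation of $y^\infty$ is a truncation of some $y(\phi)$, so
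$y^\infty\in\widehat\rM_2(k)$.

For $n\ge q$, Proposition \ref{th:data}(b) applies with
$G(\zeta)=\zeta\pm\sqrt\lambda+1/\zeta$. The sign is changed by replacing $c$
with $-c$. So $y(\phi)$ depends only on $x$ and $(q,\lambda)$, and we call it
$y^{q,\lambda}$.

\emph{The points are distinct.} The points $y^{q,\lambda}$ and $y^\infty$
agree in the coordinates $n<q$. They differ in the $q$th coordinate, where
the reductions have degrees $2$ and $1$, respectively. The fixed points of
$\zeta+\sqrt\lambda+1/\zeta$, counted with multiplicity, have multipliers
$1,1,1-\lambda$. So the $q$th coordinate of $y^{q,\lambda}$ determines
$\lambda$.

\emph{There are no other points.} Let $y\ne y^\infty$ lie in the fiber, and
let $q$ be the first index with $y_q\ne y_q^\infty$. For each $N\ge q$, the
first $N$ coordinates of $y$ are those of some $y^{q',\lambda}$. By the
previous paragraph, $q'=q$ and $\lambda$ is determined by $y_q$. So
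$y=y^{q,\lambda}$.

The last argument also shows that $y^{q,\lambda}$ is determined by its first
$q$ coordinates, which proves (i). If $\Char k=0$, then $Q=\{\ell\}$, so the
first $\ell$ coordinates determine $y^\infty$. If $\Char k>0$, then the type
$\infty$ does not occur, so $y^\infty$ is not accessible. By Fact
\ref{th:git}, it is ideal. This proves (ii). \qed

\subsection{Proof of Theorem \ref{th:main}}

Fact \ref{th:git} shows that (i) implies (ii). There are inaccessible points
when $d\ge3$, by Theorem \ref{th:family}(iii), and when $d=2$ and
$\Char k>0$, by Theorem \ref{th:fibers}(ii). So (ii) implies (iii). Finally,
(iii) implies (i) by Theorem \ref{th:fibers}. \qed

\end{document}
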